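\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\sa}{\mathsf s}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}\sf
{\Large $L^p$-$L^q$ asymptotics of every order for dissipative}\vskip.2cm
{\Large linear hyperbolic systems in any dimension}\vskip.25cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip.4cm

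\begin{quote}\footnotesize
{\sf Abstract.}
We study partially dissipative systems $\partial_tu+\sum_jA_j\partial_{x_j}u+Bu=0$ on $\R^d$ with simultaneously diagonalizable $A_j$. We split the solution into diffusion waves, finitely many explicit exponentially decaying waves, and a remainder of size $t^{-\frac d2(\frac1q-\frac1p)-\frac N2}$ from $L^q$ to $L^p$. Here $1\le q\le p\le\infty$, $d\ge1$ and $N\ge1$ are arbitrary; the case $d=N=1$ is a theorem of Mascia and Nguyen. Among uniformly dissipative systems, our hypotheses are equivalent to boundedness of the evolution in $L^p$ for one $p\ne2$. If the hypotheses on the reduced system are dropped, every algebraic rate can still be reached.
\end{quote}

\tableofcontents

\section{Introduction}
Let $A_1,\dots,A_d,B\in M_n(\mathbb C)$. Our subject is the large-time behavior of the solution of
\begin{equation}\label{eq:system}
\partial_tu+\sum_{j=1}^dA_j\partial_{x_j}u+Bu=0,\qquad u(0,x)=u_0(x),\qquad x\in\R^d.
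\end{equation}
Velocity jump processes and linearized discrete kinetic models have this form, with diagonal $A_j$. No symmetry of $B$ is assumed.

For symmetric systems, decay in $L^2$ goes back to Shizuta and Kawashima \cite{SK}. Bianchini, Hanouzet and Natalini \cite{BHN} compared the solution with its Chapman--Enskog approximation in $L^p$, $p\ge\min\{d,2\}$. For $d=1$, Mascia and Nguyen \cite[Theorem 1.1]{MN} constructed diffusion waves $U$ and exponentially decaying waves $V$ such that
\begin{equation}\label{eq:MN}
\|u-U-V\|_{L^p}\lesssim t^{-\frac12(\frac1q-\frac1p)-\frac12}\|u_0\|_{L^q},\qquad 1\le q\le p\le\infty,\quad t\ge1.
\end{equation}
They also stated a gain of $1$ in place of $1/2$, under a reflection symmetry and strict hyperbolicity of the reduced system.

For $d\ge2$, Nguyen \cite{Ng} treated systems for which $0$ is a simple eigenvalue of $B$. He obtained the gains $1/2$ and, under symmetry, $1$ for a low-frequency part of $u$. The rest of $u$ is controlled there in $L^2$, and the analogue of \eqref{eq:MN}, with a corrector $V$, is explicitly left open. The later $L^p$ theories \cite{CD,SXZ} also measure high frequencies in $L^2$-based spaces. For the damped wave equation, estimates with correctors and expansions of higher order are known \cite{MaNi,Na,Ta}.

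We prove the analogue of \eqref{eq:MN} in every dimension, with an arbitrary gain, and with no restriction on $\dim\ker B$. Put
\[
A(\xi):=\sum_j\xi_jA_j,\qquad E(\xi):=-(B+iA(\xi)),\qquad \Omega:=\{\omega\in\R:i\omega\in\sigma(B)\}.
\]
The system \eqref{eq:system} is assumed to be only partially dissipative, that is, $\Omega\neq\emptyset$. For $\omega\in\Omega$, let $P^{(0)}_\omega$ be the eigenprojection of $B$ for $i\omega$, let $X_\omega$ be its range, and let $C_\omega(\xi):=P_\omega^{(0)}A(\xi)|_{X_\omega}$. We write $\sa(M)$ for the largest real part of an eigenvalue of a matrix $M$.

\smallskip
{\it {\bf Condition A.} {\sl [Hyperbolicity]} The matrices $A_1,\dots,A_d$ are simultaneously diagonalizable, with real eigenvalues.}

{\it {\bf Condition B.} {\sl [Partial dissipativity]} The eigenvalues $i\omega$ of $B$, $\omega\in\Omega$, are semi-simple.}

{\it {\bf Condition C.} {\sl [Reduced hyperbolicity]} For each $\omega\in\Omega$, the matrices $C_\omega(\xi)$, $\xi\in\R^d$, are simultaneously diagonalizable, with real eigenvalues.}

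{\it {\bf Condition D.} {\sl [Uniform dissipativity]} For some $\theta>0$,
\[
\sa(E(\xi))\le-\frac{\theta|\xi|^2}{1+|\xi|^2},\qquad \xi\in\R^d.
\]}
For $d=1$ and $\Omega=\{0\}$ these are the hypotheses of \cite{MN}.

\smallskip
We first describe the diffusion waves. For small $\xi$, let $P_\omega(\xi)$ be the total projection of the eigenvalues of $E(\xi)$ close to $-i\omega$. A {\it reduction} at $\omega$ is a triple of linear maps $J(\xi):X_\omega\to\mathbb C^n$, $\Lambda(\xi):X_\omega\to X_\omega$, $K(\xi):\mathbb C^n\to X_\omega$, analytic near $\xi=0$, such that $J(0)$ is the inclusion and
\[
KJ=I,\qquad JK=P_\omega,\qquad \Lambda=K(E+i\omega)J.
\]
Let $N\ge1$ be an integer. A {\it parabolic model of order $N$} at $\omega$ is a triple of polynomials $(J_*,\Lambda_*,K_*)$ such that, for some reduction and some $c>0$,
\begin{equation}\label{eq:model}
\begin{gathered}
J_*-J=O(|\xi|^N),\qquad K_*-K=O(|\xi|^N),\qquad \Lambda_*-\Lambda=O(|\xi|^{N+2})\quad(\xi\to0),\\
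\sa(\Lambda_*(\xi))\le-c|\xi|^2\quad\text{for all }\xi\in\R^d.
\end{gathered}
\end{equation}
Such models are obtained by truncating Taylor series and adding a scalar hyperviscosity; see \eqref{eq:JK} and \eqref{eq:explicit}. Having chosen one for each $\omega$, we solve
\[
\partial_tw_\omega=\Lambda_*(-i\nabla)w_\omega,\qquad w_\omega(0)=K_*(-i\nabla)u_0,
\]
and set $U:=\sum_{\omega\in\Omega}e^{-i\omega t}J_*(-i\nabla)w_\omega$.

\smallskip
We next describe the exponentially decaying waves. By condition {\bf A},
\[
A(\xi)=\sum_{a\in\cA}(a\cdot\xi)\,\Pi_a,
\]
where $\cA\subset\R^d$ is a finite set of {\it velocities} and the $\Pi_a\neq0$ are the joint eigenprojections. A {\it flat} is a nonempty set $F\subset\cA$ with $F=\cA\cap\aff F$, where $\aff$ denotes the affine hull. It is {\it proper} if $F\ne\cA$. Put $\Pi_F:=\sum_{a\in F}\Pi_a$, and let $V_F$, with values in $\ran\Pi_F$, solve the subsystem
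\begin{equation}\label{eq:subsystem}
\partial_tV_F+\sum_jA_j\partial_{x_j}V_F+\Pi_FBV_F=0,\qquad V_F(0)=\Pi_Fu_0.
\end{equation}
Define integers $\nu_F$ by downward recursion from
\begin{equation}\label{eq:nu}
\sum_{F'\text{ proper},\ F'\supset F}\nu_{F'}=1\qquad\text{for every proper flat }F,
\end{equation}
and set $V:=\sum_{F\text{ proper}}\nu_FV_F$.

\begin{theorem}[$L^p$-$L^q$ estimates of every order]\label{th:main}
Let $d,N\ge1$, and assume conditions {\bf A}, {\bf B}, {\bf C} and {\bf D}. Then parabolic models of order $N$ exist. For any choice of them there are $M,\delta>0$ such that, for $1\le q\le p\le\infty$, $u_0\in L^q(\R^d)$ and $t\ge1$,
\begin{equation}\label{eq:main}
\|u-U-V\|_{L^p}\le Mt^{-\frac d2(\frac1q-\frac1p)-\frac N2}\|u_0\|_{L^q},
\end{equation}
and
\begin{equation}\label{eq:UV}
\|U\|_{L^p}\le Mt^{-\frac d2(\frac1q-\frac1p)}\|u_0\|_{L^q},\qquad \|V\|_{L^q}\le Me^{-\delta t}\|u_0\|_{L^q}.
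\end{equation}
\end{theorem}

If $d=1$, the proper flats are the single velocities and $V$ is the corrector of \cite{MN}. The profile $U$ of \cite{MN} comes from a model of order $1$ (Remark \ref{rem:second}). So \eqref{eq:MN} is the case $d=N=1$, while $N=2$ gives the gain $1$ with neither symmetry nor strict hyperbolicity. If $d\ge2$, single velocities never suffice to build $V$ (Proposition \ref{prop:singular}).

Conditions {\bf A} and {\bf C} are restrictive when $d\ge2$. For instance, {\bf A} excludes the linearized damped Euler system. However, they are forced by \eqref{eq:main} and \eqref{eq:UV} with $p=q\neq2$. This is part of the next result, a global-in-time counterpart of Brenner's theorem on well-posedness in $L^p$ \cite{Br1,Br2,GR}.

\begin{theorem}[Uniform boundedness]\label{th:iff}
Under condition {\bf D}, the following are equivalent.
\begin{enumerate}
\item[(i)] For some $p\in[1,\infty]\setminus\{2\}$ there is $M$ such that $\|u(t)\|_{L^p}\le M\|u_0\|_{L^p}$ for all $t\ge0$ and all Schwartz data $u_0$.
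\item[(ii)] The same holds for every $p\in[1,\infty]$.
\item[(iii)] Conditions {\bf A}, {\bf B} and {\bf C} hold.
\end{enumerate}
\end{theorem}

If one asks only for the decay of $u-U-V$, then {\bf B} and {\bf C} can be removed. Set $\gamma:=0$ if {\bf B} holds and each $C_\omega(\xi)$ is conjugate to a real diagonal matrix by a matrix whose condition number is bounded in $\xi$. This covers symmetric systems with acoustic modes. In all other cases set $\gamma:=\max_\omega\dim X_\omega-1$.

\begin{theorem}[Decay without conditions {\bf B} and {\bf C}]\label{th:weak}
Assume only conditions {\bf A} and {\bf D}, and let $N>2\gamma$. Then parabolic models of order $N$ exist, and $V$ satisfies the bound in \eqref{eq:UV}. For any choice of models, $1\le q\le p\le\infty$ and $t\ge1$,
\[
\|u-U-V\|_{L^p}\le Mt^{-\frac d2(\frac1q-\frac1p)-\frac N2+\beta}\|u_0\|_{L^q},
\]
where $\beta:=2\gamma+(1+2\gamma)\frac d2\max\{0,\frac1p-\frac12,\frac12-\frac1q\}$.
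\end{theorem}

The loss $\beta$ does not depend on $N$, so every algebraic rate is reached. It vanishes if $\gamma=0$ and $q\le2\le p$. We do not claim that it is optimal in the other cases.

In one dimension, waves with distinct speeds can be decoupled, both at high and at low frequency. For $d\ge2$ this is impossible, since $a\cdot\xi=a'\cdot\xi$ on a whole hyperplane. Instead, we sort the terms of the Dyson series by the flat that they span. An induction on the dimension then shows that a spectral gap implies exponential decay in total variation. We use this fact twice: for the high frequencies of \eqref{eq:system} and, after rescaling and freezing the diffusion matrix, for the low frequencies.

Section \ref{sec:exp} contains the spectral analysis of $E$. Section \ref{sec:fund} treats the fundamental solution, and Section \ref{sec:mult} the low-frequency multipliers. Section \ref{sec:ex} discusses the corrector and the role of symmetry. The theorems are proved in Section \ref{sec:proofs}. Three facts about matrices are collected in the appendix.

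\subsection*{Notations and Definitions}
We use $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $|\cdot|$ is the Euclidean or the operator norm. Constants implied by $\lesssim$ do not depend on time, frequency or the scales $r,\rho$. The letters $c,\delta$ denote positive constants that may decrease from line to line. Under condition {\bf A} we choose the basis so that the $A_j$ are diagonal.

The total variation of a matrix-valued measure $\mu$ is $\|\mu\|_{\TV}$. The Banach algebra $\cM$ consists of the Fourier transforms of finite measures, with $\|\hat\mu\|_{\cM}:=\|\mu\|_{\TV}$. This norm is invariant under translations and dilations of $\xi$. The Cauchy--Schwarz inequality and Plancherel's theorem give the Bernstein inequality (see \cite{BTW})
\begin{equation}\label{eq:bern}
\|f\|_{\cM}\lesssim\|f\|_{H^d}.
\end{equation}
By rescaling, if $f$ is supported in a ball of radius $O(\rho)$, then
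\begin{equation}\label{eq:bern2}
\|f\|_{\cM}\lesssim\sum_{|\alpha|\le d}\rho^{|\alpha|}\|\partial^\alpha f\|_{L^\infty}.
\end{equation}
We fix $\chi_1\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ for $|\xi|\le1$, and put $\chi_r:=\chi_1(\cdot/r)$.

The simplex $\Delta_k(t):=\{s\in[0,\infty)^{k+1}:s_0+\dots+s_k=t\}$ carries the measure $ds=ds_1\cdots ds_k$. This measure has mass $t^k/k!$ and is invariant under permutations of $s_0,\dots,s_k$. The Dyson series for matrices is
\begin{equation}\label{eq:dyson}
e^{t(M+W)}=\sum_{k\ge0}\int_{\Delta_k(t)}e^{s_0M}We^{s_1M}\cdots We^{s_kM}\,ds.
\end{equation}

\section{Asymptotic expansions}\label{sec:exp}
Let $\hat G(\xi,t):=e^{tE(\xi)}$. We begin with low frequencies, where we use Kato's reduction process \cite[Chapter II]{Ka}, as in \cite{BHN,MN}. When $\omega$ is fixed we omit it from $X_\omega$, $C_\omega$, $P_\omega$ and $P^{(0)}_\omega$.

\begin{proposition}[Reduction]\label{prop:red}
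A reduction is defined by
\begin{equation}\label{eq:JK}
J(\xi):=P(\xi)|_X,\qquad K(\xi):=\bigl(P^{(0)}P(\xi)|_X\bigr)^{-1}P^{(0)}P(\xi).
\end{equation}
Every reduction satisfies
\begin{equation}\label{eq:GP}
\hat G(\xi,t)P(\xi)=e^{-i\omega t}J(\xi)e^{t\Lambda(\xi)}K(\xi),
\end{equation}
and, under condition {\bf B}, $\Lambda(\xi)=-iC(\xi)+O(|\xi|^2)$.
\end{proposition}
\begin{proof}
The projection $P(\xi)$ is a contour integral of the resolvent, so it is analytic near $0$ and has rank $\dim X$. Hence \eqref{eq:JK} is well defined and analytic, and $KJ=I$. It follows that $\ran J=\ran P$. The map $JK$ is the identity on this space and vanishes on $\ker P$, so $JK=P$.

For any reduction, $EP=PE$ gives $(E+i\omega)J=J\Lambda$, and \eqref{eq:GP} follows. Under {\bf B}, both $(E(0)+i\omega)J(0)$ and $K(0)(E(0)+i\omega)$ vanish, because $K(0)=P^{(0)}$. So the expansion of $\Lambda$ starts with $-iK(0)A(\xi)J(0)=-iC(\xi)$.
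\end{proof}

\begin{proposition}[Low frequency 1]\label{prop:low1}
Assume condition {\bf D}, and let $N>2\gamma$. Let $\Lambda$ come from a reduction, and let $\Lambda'$ be analytic near $0$ with $\Lambda'-\Lambda=O(|\xi|^{N+2})$. Then there are $\varepsilon,c>0$ such that, for $|\xi|\le\varepsilon$ and $t\ge0$,
\begin{equation}\label{eq:low1}
|e^{t\Lambda'(\xi)}|\lesssim(1+t)^\gamma e^{-c|\xi|^2t},\qquad \sa(\Lambda'(\xi))\le-c|\xi|^2.
\end{equation}
Moreover, let $T_j$ denote the Taylor polynomial of degree $j$ at $0$, and let $k$ be an integer with $2k\ge N+2$. For large $\kappa$, a parabolic model of order $N$ is given by
\begin{equation}\label{eq:explicit}
J_*=T_{N-1}J,\qquad K_*=T_{N-1}K,\qquad \Lambda_*=T_{N+1}\Lambda-\kappa|\xi|^{2k}I.
\end{equation}
\end{proposition}
\begin{proof}
Condition {\bf D} gives $\sa(\Lambda(\xi))\le-\theta|\xi|^2/2$ for small $\xi$. We apply Lemma \ref{lem:schur} to $\Lambda(\xi)$. In the first case of the definition of $\gamma$, we conjugate $C(\xi)$ to a real diagonal matrix and take $W=O(|\xi|^2)$. In the other case we take $W=\Lambda(\xi)$. Either way, with $c=\theta/8$,
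\[
|e^{t\Lambda(\xi)}|\lesssim(1+t)^\gamma e^{-2c|\xi|^2t}.
\]
For $\xi\ne0$ put $f(t):=\max_{0\le\tau\le t}e^{c|\xi|^2\tau}|e^{\tau\Lambda'(\xi)}|$. Duhamel's formula gives
\[
f(t)\lesssim(1+t)^\gamma+|\xi|^{N+2}f(t)\int_0^\infty(1+\tau)^\gamma e^{-c|\xi|^2\tau}d\tau\lesssim(1+t)^\gamma+|\xi|^{N-2\gamma}f(t).
\]
For small $\xi$ the last term can be absorbed. This proves the first bound in \eqref{eq:low1}, and the second follows by letting $t\to\infty$.

Taking $\Lambda'=T_{N+1}\Lambda$, we get the last line of \eqref{eq:model} for $|\xi|\le\varepsilon$ and every $\kappa\ge0$. For $|\xi|\ge\varepsilon$ we have $|T_{N+1}\Lambda(\xi)|\lesssim|\xi|^{2k}$, so $\sa(\Lambda_*(\xi))\le-|\xi|^{2k}$ if $\kappa$ is large.
\end{proof}

\begin{remark}[Second-order equations]\label{rem:second}
Assume {\bf B}, {\bf C} and {\bf D}, so that $\gamma=0$. Let $S$ be the inverse of $B-i\omega$ on $\ker P^{(0)}$, extended by $0$ on $X$. For the reduction \eqref{eq:JK}, the identity $P^2=P$ gives $P^{(0)}J=I+O(|\xi|^2)$. Expanding $(E+i\omega)J=J\Lambda$, we find $J=(I-iSA(\xi))|_X+O(|\xi|^2)$ and
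\[
\Lambda(\xi)=-iC(\xi)-D(\xi)+O(|\xi|^3),\qquad D(\xi):=P^{(0)}A(\xi)SA(\xi)|_X.
\]
In two cases there is a model of order $1$ with $J_*=J(0)$, $K_*=P^{(0)}$ and no hyperviscosity.

If $C(\xi)$ is scalar, for instance if $\dim X=1$, take $\Lambda_*=-iC-D$.

If $d=1$, write $C(\xi)=\xi\sum_jc_jQ_j$, with distinct $c_j$ and eigenprojections $Q_j$. Put $Y:=\sum_{j\ne k}(c_j-c_k)^{-1}Q_jD(1)Q_k$ and $Z:=I+i\xi Y$. Then $(JZ,Z^{-1}\Lambda Z,Z^{-1}K)$ is a reduction, and $Z^{-1}\Lambda Z=\Lambda_*+O(|\xi|^3)$ with
\[
\Lambda_*(\xi):=-iC(\xi)-\sum_jQ_jD(\xi)Q_j.
\]
This is the parabolic system of \cite{MN}.

In both cases $\sa(\Lambda_*(\xi))$ is homogeneous of degree $2$. So the second bound in \eqref{eq:low1} extends to all $\xi$, as \eqref{eq:model} requires.
\end{remark}

\begin{proposition}[Low frequency 2]\label{prop:low2}
Assume condition {\bf D}. For small $\xi$, the matrix $\hat G^\flat:=\hat G\,(I-\sum_\omega P_\omega)$ satisfies $|\partial_\xi^\alpha\hat G^\flat|\lesssim e^{-\delta t}$ for $|\alpha|\le d$.
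\end{proposition}
\begin{proof}
By {\bf D} at $\xi=0$, the eigenvalues of $E(0)$ other than the $-i\omega$ lie in $\{\operatorname{Re}z<0\}$. So $\hat G^\flat=\frac1{2\pi i}\oint e^{tz}(z-E(\xi))^{-1}dz$ over a fixed contour in that half-plane, and we may differentiate under the integral.
\end{proof}

For a flat $F$, let $E_F(\xi):=\Pi_FE(\xi)|_{\ran\Pi_F}$ be the symbol of \eqref{eq:subsystem}.

\begin{proposition}[Intermediate and high frequency]\label{prop:high}
Assume condition {\bf A}, with $B$ arbitrary. Suppose that $\sa(E(\xi))\le-\theta_0<0$ on a set $\Xi\subset\R^d$ with bounded complement. Then:
\begin{enumerate}
\item $|\partial_\xi^\alpha\hat G(\xi,t)|\lesssim e^{-\theta_0t/4}$ for $\xi\in\Xi$, $t\ge0$ and $|\alpha|\le d$;
\item $\sa(E_F(\xi))\le-\theta_0$ for every proper flat $F$ and every $\xi\in\R^d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma \ref{lem:schur} with $W=-B$ gives $|\hat G|\lesssim e^{-\theta_0t/2}$ on $\Xi$. Lemma \ref{lem:der} then gives (1).

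Fix $a_0\in F$. For $a\in\cA\setminus F$, the vector $a-a_0$ is not in the linear space $\aff F-a_0$. So there is $\eta\ne0$ orthogonal to this space with $(a-a_0)\cdot\eta\ne0$ for all $a\in\cA\setminus F$. Then $\Pi_F$ is an eigenprojection of $A(\eta)$. Now $E(\xi+\tau\eta)=-i\tau A(\eta)+E(\xi)$, and $\xi+\tau\eta\in\Xi$ for large $\tau$. Lemma \ref{lem:comp} gives (2).
\end{proof}

\begin{remark}\label{rem:span}
Conditions {\bf A}, {\bf D} and $\Omega\ne\emptyset$ imply $\aff\cA=\R^d$. Otherwise $A(\eta)$ would be a real scalar for some $\eta\ne0$, and $E(\eta)$ would have a purely imaginary eigenvalue.
\end{remark}

\section{Fundamental solution}\label{sec:fund}
In this section only condition {\bf A} is a standing assumption. In particular, $\Omega$ may be empty and $\aff\cA$ may be smaller than $\R^d$.

Let $G_F(t)$ be the fundamental solution of \eqref{eq:subsystem}, so that $\hat G_F=e^{tE_F}\Pi_F$ and $G_\cA=G$. Then $V=\Gamma(t)*u_0$, where
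\[
\Gamma(t):=\sum_{F\text{ proper}}\nu_FG_F(t).
\]
We say that a word $w=(a_0,\dots,a_k)\in\cA^{k+1}$ {\it spans} the flat $\cA\cap\aff\{a_0,\dots,a_k\}$. For $t>0$, let $\mu_w(t)$ be the image of $ds$ under the map $\Delta_k(t)\ni s\mapsto\sum_is_ia_i$. Define
\begin{equation}\label{eq:RF}
R_F(t):=\sum_{w\text{ spans }F}(-1)^k\,\Pi_{a_0}B\Pi_{a_1}\cdots B\Pi_{a_k}\;\mu_w(t).
\end{equation}
We write $F_1\vee F_2:=\cA\cap\aff(F_1\cup F_2)$.

Separating singular waves by iteration is familiar in kinetic theory \cite{LY}. For random motions with finitely many velocities, the singular components produced by subsets of the velocities are studied in \cite{CC}.

\begin{lemma}\label{lem:structure}
The series \eqref{eq:RF} converges in total variation, and the following hold.
\begin{enumerate}
\item $R_F(t)=\Pi_FR_F(t)\Pi_F$ is supported in $t\conv F$. It has a bounded density with respect to Lebesgue measure on $t\aff F$ (counting measure if $F$ is a point). The $L^\infty$ norm $\|R_F(t)\|_{\infty,F}$ of this density and $\|R_F(t)\|_{\TV}$ are bounded on each interval $(0,T]$.
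\item $G_F=\sum_{F'\subset F}R_{F'}$. Moreover, $\Gamma=\sum_{F\text{ proper}}R_F$ and $G=\Gamma+R_\cA$.
\item For $t,t'>0$, $R_F(t+t')=\sum_{F_1\vee F_2=F}R_{F_1}(t)*R_{F_2}(t')$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are at most $n^{k+1}$ words of length $k+1$, and each contributes at most $|B|^kt^k/k!$ in total variation. This gives the convergence and the bound on $\|R_F(t)\|_{\TV}$. The first sentence of (1) is clear from \eqref{eq:RF}.

Let $l=\dim\aff F$, and let $w$ span $F$. Permuting the letters does not change $\mu_w$, so we may suppose that $a_0,\dots,a_l$ are affinely independent. For fixed $s_{l+1},\dots,s_k$, the map
\[
(s_1,\dots,s_l)\mapsto ta_0+\sum_{i=1}^ks_i(a_i-a_0)
\]
is an affine bijection of $\R^l$ onto $t\aff F$. Its Jacobian takes one of finitely many positive values. Integrating in the remaining variables, we see that $\mu_w(t)$ has density $\lesssim t^{k-l}/(k-l)!$, uniformly in $w$. Summing over $w$ completes the proof of (1).

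Apply \eqref{eq:dyson} on $\ran\Pi_F$, with $M=-iA(\xi)$ and $W=-\Pi_FB$. It expresses $G_F$ as the sum of the terms in \eqref{eq:RF} over all words with letters in $F$. This is the first identity in (2). The other two follow from it and \eqref{eq:nu}.

Finally, sum each side of (3) over the flats $F$ contained in a flat $F_0$. The results are $G_{F_0}(t+t')$ and $G_{F_0}(t)*G_{F_0}(t')$, which are equal. So (3) follows by induction on the cardinality of $F_0$.
\end{proof}

\begin{lemma}\label{lem:trans}
Suppose that $\aff\cA=\R^d$ and $F_1\vee F_2=\cA$. For fixed $T>0$,
\[
\|R_{F_1}(t)*R_{F_2}(T)\|_{L^\infty(\R^d)}\lesssim\|R_{F_1}(t)\|_{\infty,F_1},\qquad t>0.
\]
\end{lemma}
\begin{proof}
If $F_1\cap F_2=\emptyset$, then $\Pi_{F_1}\Pi_{F_2}=0$ and the convolution vanishes. Otherwise take $a\in F_1\cap F_2$ and put $Y_i:=\aff F_i-a$. Then $Y_1+Y_2=\R^d$. So $\R^d=Y_1\oplus Y'$, where $Y'$ is the orthogonal complement of $Y_1\cap Y_2$ in $Y_2$.

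Write $\lambda_Y$ for Lebesgue measure on $Y$, and translate the two factors by $-ta$ and $-Ta$. By Lemma \ref{lem:structure}(1), their variations are dominated by $\|R_{F_1}(t)\|_{\infty,F_1}\lambda_{Y_1}$ and by $\mu*\lambda_{Y'}$. Here $\mu$ is a finite positive measure on $Y_1\cap Y_2$ that does not depend on $t$. Now $\lambda_{Y_1}*\mu=\|\mu\|_{\TV}\lambda_{Y_1}$, and $\lambda_{Y_1}*\lambda_{Y'}$ is a constant multiple of Lebesgue measure on $\R^d$.
\end{proof}

The next result is the core of the paper. Its second step is in the spirit of the Wiener--Pitt theorem \cite{WP}: once the singular part of a measure is small, information on its Fourier transform is enough.

\begin{proposition}[Fundamental solution estimates]\label{prop:fund}
Let either $\psi\equiv1$, or $\aff\cA=\R^d$ and $1-\psi\in C_c^\infty(\R^d)$. Let $\Psi$ be the scalar measure with $\hat\Psi=\psi$. If $\sa(E(\xi))\le-\theta_0<0$ on $\supp\psi$, then, for $t>0$,
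\begin{align}
\|G_F(t)\|_{\TV}+\|R_F(t)\|_{\infty,F}&\lesssim e^{-\delta t}\qquad\text{for every proper flat }F,\label{eq:proper}\\
\|\Psi*G(t)\|_{\TV}+\|\Psi*R_\cA(t)\|_{\infty,\cA}&\lesssim e^{-\delta t}.\label{eq:full}
\end{align}
\end{proposition}
\begin{proof}
We use induction on $\dim\aff\cA$. If $\cA=\{a\}$, then $\psi\equiv1$, there is no proper flat, and $G(t)=R_\cA(t)$ is the mass $e^{-tB}$ at the point $ta$. The claim holds because $\sa(-B)\le-\theta_0$. Now let $\dim\aff\cA\ge1$.

{\bf Step 1: proper flats.} Let $F$ be proper, so that $\dim\aff F<\dim\aff\cA$. By Proposition \ref{prop:high}(2), the subsystem \eqref{eq:subsystem} satisfies our hypothesis with $\psi\equiv1$. The estimate \eqref{eq:full} for this subsystem is \eqref{eq:proper}. In particular $\|\Gamma(t)\|_{\TV}\lesssim e^{-\delta t}$, and we fix $T$ with
\[
\|\Gamma(T)\|_{\TV}\le\tfrac12.
\]

{\bf Reduction step.} We may assume that $\aff\cA=\R^d$. If not, then $\psi\equiv1$, and we replace $\cA$ by $\cA-a$ for some $a\in\cA$. This translates each $R_F(t)$ by $-ta$ and leaves $\sa(E(\xi))$ unchanged. All the measures are then carried by the linear space $\aff\cA$, which we take as the ambient space. From now on we write $R:=R_\cA$.

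{\bf Step 2: total variation.} The function $R(T)$ is bounded and compactly supported, so $\hat R(T)\in H^d$. By \eqref{eq:bern} and Proposition \ref{prop:high}(1),
\[
\|\Psi*G(t)*R(T)\|_{\TV}\lesssim\|\psi\,\hat G(t)\hat R(T)\|_{H^d}\lesssim e^{-\theta_0t/4}.
\]
Since $G(t+T)=G(t)*\Gamma(T)+G(t)*R(T)$, the function $f(t):=\|\Psi*G(t)\|_{\TV}$ satisfies
\begin{equation}\label{eq:rec}
f(t+T)\le\tfrac12f(t)+O(e^{-\delta t}),\qquad t>0.
\end{equation}
It is bounded on $(0,T]$, so it decays exponentially.

{\bf Step 3: the density.} In Lemma \ref{lem:structure}(3), first collect the terms with $F_2=\cA$, and then those with $F_1=\cA\ne F_2$. This gives
\[
R(t+T)=G(t)*R(T)+R(t)*\Gamma(T)+\sum_{\substack{F_1,F_2\text{ proper}\\F_1\vee F_2=\cA}}R_{F_1}(t)*R_{F_2}(T).
\]
Convolve with $\Psi$ and take $L^\infty$ norms. The first term is at most $f(t)\|R(T)\|_{L^\infty}$. The second is at most $\frac12\|\Psi*R(t)\|_{L^\infty}$. The sum is $O(e^{-\delta t})$, by Lemma \ref{lem:trans} and \eqref{eq:proper}. So $\|\Psi*R(t)\|_{L^\infty}$ also satisfies \eqref{eq:rec}. It is bounded on $(0,T]$, and therefore it decays exponentially.
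\end{proof}

\section{Multiplier estimates}\label{sec:mult}
Throughout this section we assume condition {\bf D}. We fix $\omega\in\Omega$, a parabolic model of order $N>2\gamma$, and the reduction that appears in \eqref{eq:model}. For a small $r_0>0$ we put $\chi:=\chi_{r_0}$ and study
\[
\cE_\omega(\xi,t):=\chi\,\bigl(Je^{t\Lambda}K-J_*e^{t\Lambda_*}K_*\bigr).
\]
By Duhamel's formula,
\begin{equation}\label{eq:split}
\begin{aligned}
Je^{t\Lambda}K-J_*e^{t\Lambda_*}K_*&=(J-J_*)e^{t\Lambda}K+J_*e^{t\Lambda}(K-K_*)\\
&\quad+J_*\int_0^te^{(t-\tau)\Lambda}(\Lambda-\Lambda_*)e^{\tau\Lambda_*}\,d\tau\;K_*.
\end{aligned}
\end{equation}

\subsection{Case of conditions B and C}
Here $\gamma=0$.

\begin{lemma}\label{lem:pert}
Let $f$ be a continuous matrix function with $\|e^{tf}\|_{\cM}\le M_0e^{-bt}$ for $t\ge0$, and let $g\in\cM$. Then $\|e^{t(f+g)}\|_{\cM}\le M_0e^{(M_0\|g\|_{\cM}-b)t}$.
\end{lemma}
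\begin{proof}
The $k$-th integrand in \eqref{eq:dyson} has norm at most $M_0^{k+1}\|g\|_{\cM}^ke^{-bt}$. Testing against Schwartz functions, we see that its integral has norm at most $t^k/k!$ times this bound. Now sum over $k$.
\end{proof}

\begin{proposition}[Decay on annuli]\label{prop:annuli}
Assume conditions {\bf B} and {\bf C}. Let $\Lambda'\in\{\Lambda,\Lambda_*\}$ and $\phi\in C_c^\infty(\R^d\setminus\{0\})$. Then, for all sufficiently small $r>0$ and all $t\ge0$,
\[
\|\phi(\cdot/r)\,e^{t\Lambda'}\|_{\cM}\lesssim e^{-\delta r^2t}.
\]
\end{proposition}
\begin{proof}
Let $-D'$ be the quadratic part of $\Lambda'$. The function
\[
L(\eta,r):=r^{-1}\Lambda'(r\eta)=-iC(\eta)-rD'(\eta)+O(r^2)
\]
is analytic for bounded $\eta$ and small $|r|$. Put $\tau=r^2t$. By dilation invariance, we must show that
\begin{equation}\label{eq:goal}
\|\phi\,e^{\tau L(\cdot,r)/r}\|_{\cM}\lesssim e^{-\delta\tau}.
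\end{equation}
Using a partition of unity, it is enough to find, for each $\eta_0\ne0$, a radius $\rho>0$ such that \eqref{eq:goal} holds when $\supp\phi\subset\{|\eta-\eta_0|<\rho\}$ and $0<r\le\rho$.

{\bf Step 1: block diagonalization.} Let $h_j$ be the distinct eigenvalues of $C(\eta_0)$, and let $Q_j$ be their eigenprojections. For $(\eta,r)$ near $(\eta_0,0)$, let $Q_j(\eta,r)$ be the total projection of the eigenvalues of $L(\eta,r)$ close to $-ih_j$. By condition {\bf C}, each $Q_j$ commutes with every $C(\eta)$, and $Q_j(\eta,0)=Q_j$.

The matrix $Z(\eta,r):=\sum_jQ_j(\eta,r)Q_j$ is analytic. It satisfies $Z(\eta,0)=I$ and $Q_j(\eta,r)Z=ZQ_j$. Therefore
\[
Z^{-1}LZ=-iC(\eta)-r\tilde D(\eta,r),
\]
where $\tilde D$ is analytic and commutes with all the $Q_j$. Differentiating in $r$ gives
\[
\tilde D(\eta_0,0)=D'(\eta_0)+i\bigl[C(\eta_0),\partial_rZ(\eta_0,0)\bigr].
\]
The left side is block diagonal, and the diagonal blocks of the commutator vanish. Hence
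\[
\tilde D(\eta_0,0)=\sum_jQ_jD'(\eta_0)Q_j=:D_0.
\]

{\bf Step 2: the frozen system.} Fix $\zeta\in\R^d$. As $r\to0$,
\[
r^{-2}\Lambda'(r\eta_0+r^2\zeta)=-ir^{-1}C(\eta_0)-iC(\zeta)-D'(\eta_0)+o(1).
\]
By \eqref{eq:low1}, the eigenvalues of the left side have real part at most $-c|\eta_0+r\zeta|^2$. Lemma \ref{lem:comp}, applied to each $Q_j$, gives
\[
\sa(-iC(\zeta)-D_0)\le-c|\eta_0|^2\qquad\text{for all }\zeta\in\R^d.
\]
By condition {\bf C}, the first-order system with symbol $-iC(\zeta)-D_0$ satisfies condition {\bf A}. So Proposition \ref{prop:fund} applies to it with $\psi\equiv1$. After the dilation $\zeta=\eta/r$, we obtain $M_0,b>0$ such that
\begin{equation}\label{eq:frozen}
\bigl\|e^{\tau(-iC(\cdot)/r-D_0)}\bigr\|_{\cM}\le M_0e^{-b\tau}\qquad\text{for all }r>0,\ \tau\ge0.
\end{equation}

{\bf Step 3: unfreezing.} For small $\rho$ and $0<r\le\rho$, put
\[
g(\eta):=\chi_\rho(\eta-\eta_0)\bigl(D_0-\tilde D(\eta,r)\bigr).
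\]
The second factor is $O(\rho)$ on the support of the first, and its derivatives are bounded. So \eqref{eq:bern2} gives $\|g\|_{\cM}\lesssim\rho$. Fix $\rho$ so small that $M_0\|g\|_{\cM}\le b/2$. If $\phi$ is supported in $\{|\eta-\eta_0|<\rho\}$, then
\[
\phi\,e^{\tau L/r}=(\phi Z)\;e^{\tau(-iC/r-D_0+g)}\;\bigl(\chi_\rho(\cdot-\eta_0)Z^{-1}\bigr).
\]
By \eqref{eq:bern}, the outer factors are bounded in $\cM$ uniformly in $r$. By \eqref{eq:frozen} and Lemma \ref{lem:pert}, the middle factor has norm at most $M_0e^{-b\tau/2}$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proposition}\label{prop:mult1}
Assume conditions {\bf B} and {\bf C}. If $r_0$ is small, then, for $t\ge1$,
\[
\|\cE_\omega(\cdot,t)\|_{\cM}\lesssim t^{-N/2},\qquad\|\chi J_*e^{t\Lambda_*}K_*\|_{\cM}\lesssim1.
\]
\end{proposition}
\begin{proof}
Let $r$ run through the numbers $2^{-j}r_0$, $j\ge0$, and put $\varphi_r:=\chi_r-\chi_{r/2}$. Then $\chi=\sum_r\varphi_r$ away from the origin, where \eqref{eq:split} vanishes. Choose $\phi\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ on $\{1/2\le|\eta|\le2\}$.

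After multiplying \eqref{eq:split} by $\varphi_r$, we may attach $\phi(\cdot/r)$ to every factor. If $f$ is analytic and $f=O(|\xi|^k)$, then \eqref{eq:bern2} gives $\|\phi(\cdot/r)f\|_{\cM}\lesssim r^k$. Hence, by \eqref{eq:model} and Proposition \ref{prop:annuli},
\[
\|\cE_\omega(\cdot,t)\|_{\cM}\lesssim\sum_r(r^N+tr^{N+2})e^{-\delta r^2t}\lesssim t^{-N/2}.
\]

For the second bound it is enough to treat $\chi e^{t\Lambda_*}$, since $\chi_{2r_0}J_*$ and $\chi_{2r_0}K_*$ belong to $\cM$. Let $r_1$ be the largest $r$ with $r^2t\le1$, and write $\chi=\chi_{r_1}+\sum_{r>r_1}\varphi_r$. The annuli contribute $\lesssim\sum_{r^2t>1}e^{-\delta r^2t}\lesssim1$. On $\supp\chi_{r_1}$ we have $\Lambda_*=-iC+g$, where $g:=\chi_{2r_1}(\Lambda_*+iC)$ satisfies $\|g\|_{\cM}\lesssim r_1^2\le1/t$. By condition {\bf C}, $e^{-itC(\xi)}$ is the Fourier transform of finitely many point masses with fixed weights. So Lemma \ref{lem:pert} with $b=0$ gives $\|\chi_{r_1}e^{t\Lambda_*}\|_{\cM}\lesssim1$.
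\end{proof}

\subsection{General case}

\begin{proposition}\label{prop:mult2}
If $r_0$ is small, then, for $t\ge1$ and $1\le\ell\le\infty$,
\[
\|\cE_\omega(\cdot,t)\|_{L^\ell}\lesssim t^{2\gamma-\frac N2-\frac d{2\ell}},\qquad
\|\cE_\omega(\cdot,t)\|_{\cM}\lesssim t^{2\gamma-\frac N2+(1+2\gamma)\frac d4}.
\]
\end{proposition}
\begin{proof}
Let $|\alpha|\le d$, $\xi\in\supp\chi$, $0\le\tau\le t$ and $\Lambda'\in\{\Lambda,\Lambda_*\}$. By \eqref{eq:low1} and Lemma \ref{lem:der},
\[
|\partial^\alpha e^{\tau\Lambda'}|\lesssim t^{\gamma+(1+\gamma)|\alpha|}e^{-c|\xi|^2\tau}.
\]
An analytic function $f=O(|\xi|^k)$ satisfies $|\partial^\alpha f|\lesssim t^{|\alpha|}(|\xi|+t^{-1})^k$. Also, $(|\xi|+t^{-1})^ke^{-c|\xi|^2t/2}\lesssim t^{-k/2}$. The Leibniz rule applied to \eqref{eq:split} therefore gives
\[
|\partial^\alpha\cE_\omega(\xi,t)|\lesssim t^{2\gamma-\frac N2+(1+\gamma)|\alpha|}e^{-c|\xi|^2t/2}.
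\]
The first estimate follows from the case $\alpha=0$. For the second, apply \eqref{eq:bern} to the function $\eta\mapsto\cE_\omega(t^{-1-\gamma}\eta,t)$. Its $H^d$ norm is $\lesssim t^{2\gamma-N/2}\,t^{(1+\gamma)d/2}\,t^{-d/4}$.
\end{proof}

\section{Singular part and symmetry}\label{sec:ex}
This section is not needed for the proofs of the theorems. We first show that the corrector is forced, up to an absolutely continuous kernel. Indeed, convolution with a finite measure maps $L^1$ boundedly into $L^p$, $p>1$, only if that measure is an $L^p$ function. So any corrector that is given by a finite measure and satisfies \eqref{eq:main} has the same singular part as $G(t)$.

\begin{proposition}\label{prop:singular}
Assume conditions {\bf A} and {\bf D}. For $t>0$, the singular part of $G(t)$ is $\Gamma(t)$. If $d\ge2$, then $\Gamma(t)\ne\sum_{a\in\cA}G_{\{a\}}(t)$ outside a discrete set of times.
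\end{proposition}
\begin{proof}
The first claim follows from Lemma \ref{lem:structure} and Remark \ref{rem:span}.

There are $a\ne a'$ with $\Pi_aB\Pi_{a'}\ne0$. Otherwise $B$ would have an eigenvector for $i\omega$ in some $\ran\Pi_a$, contradicting {\bf D}. The flat $F$ spanned by $(a,a')$ is proper, since $d\ge2$. The function
\[
\Pi_a\hat R_F(0,t)\Pi_{a'}=-t\,\Pi_aB\Pi_{a'}+O(t^2)
\]
is entire in $t$, so $R_F(t)\ne0$ outside a discrete set. By Lemma \ref{lem:structure}(1), the measures $R_{F'}(t)$ are mutually singular. Since $G_{\{a\}}=R_{\{a\}}$, the second claim follows.
\end{proof}

In the two examples below, the matrices are real symmetric, $B\ge0$, and no eigenvector of $A(\xi)$, $\xi\ne0$, lies in $\ker B$. So condition {\bf D} holds by \cite{SK}.

\begin{example}
Let $d=2$, $n=4$ and $\cA=\{(\pm1,0),(0,\pm1)\}$. Let $B=I-\frac14\mathbf 1\mathbf 1^T$, where $\mathbf 1=(1,1,1,1)^T$. Conditions {\bf A}--{\bf D} hold. The proper flats are the six pairs and the four points, and
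\[
V=\sum_{\{a,a'\}}V_{\{a,a'\}}-2\sum_aV_{\{a\}}.
\]
\end{example}

\begin{example}\label{ex:sym}
Let $d=1$, $A_1=\operatorname{diag}(1,0,-1)$ and $B=bb^T$, where $b=(1,-1,1)^T/\sqrt3$. The dispersion relation is $\lambda^2(1+\lambda)=-\frac13\xi^2(1+3\lambda)$. Its two small roots are
\[
\lambda_\pm=z_\pm+z_\pm^2-\tfrac12z_\pm^3+O(\xi^4),\qquad z_\pm:=\pm i\xi/\sqrt3.
\]
The reduced speeds $\pm1/\sqrt3$ are distinct, so conditions {\bf A}--{\bf D} hold. The eigenprojections of $\lambda_\pm$ are analytic, say $Q_\pm+\xi Q'_\pm+O(\xi^2)$.

Consider any profile with symbol $\sum_\pm e^{t(z_\pm+z_\pm^2)}(Q_\pm+\xi Y_\pm)$, where $Y_\pm$ are constant matrices. At $\xi=\eta/\sqrt t$, $|\eta|\le1$, it differs from $\hat G-\hat\Gamma$ by
\[
t^{-1/2}\sum_\pm e^{\pm i\eta\sqrt{t/3}}\,e^{-\eta^2/3}\Bigl(\pm\frac{i\eta^3}{6\sqrt3}Q_\pm+\eta(Q'_\pm-Y_\pm)\Bigr)+O(t^{-1}).
\]
Neither amplitude vanishes identically. By the Riemann--Lebesgue lemma, the two summands are asymptotically orthogonal in $L^2(-1,1)$. So the error has norm $\gtrsim t^{-1/2}$ on $L^2$ for large $t$. Thus the exponent in \eqref{eq:MN} is sharp for $p=q=2$, and the cubic term of our model of order $2$ cannot be omitted.

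In this example, exchanging the first and third components anticommutes with $A_1$ and commutes with $B$. So the gain $1$ stated in Theorem 1.2 of the arXiv version of \cite{MN} needs a further hypothesis. The reflection exchanges $\lambda_+$ and $\lambda_-$, and it does not make their cubic terms vanish.
\end{example}

\section{Proof of main results}\label{sec:proofs}
Assume conditions {\bf A} and {\bf D}, and let $N>2\gamma$. Parabolic models of order $N$ exist by Proposition \ref{prop:low1}. Choose $r_0$ small enough for all $\omega\in\Omega$ and for Proposition \ref{prop:low2}. We have $u=G(t)*u_0$, $V=\Gamma(t)*u_0$ and $U=\Phi(t)*u_0$, where
\[
\hat\Phi(\xi,t):=\sum_{\omega\in\Omega}e^{-i\omega t}J_*e^{t\Lambda_*}K_*.
\]
We call a symbol {\it negligible} if its inverse Fourier transform is $O(e^{-\delta t})$ in $L^1\cap L^\infty$ for $t\ge1$.

\begin{lemma}\label{lem:negl}
We have $\|\Gamma(t)\|_{\TV}\lesssim e^{-\delta t}$. The symbols $(1-\chi)\hat\Phi$ and $\hat G-\hat\Phi-\hat\Gamma-\sum_\omega e^{-i\omega t}\cE_\omega$ are negligible.
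\end{lemma}
\begin{proof}
By {\bf D} and Remark \ref{rem:span}, Proposition \ref{prop:fund} applies with $\psi=1-\chi$. The bound on $\Gamma$ follows from \eqref{eq:proper}.

By \eqref{eq:model} and Lemmas \ref{lem:schur} and \ref{lem:der}, there is $k$ such that
\[
|\partial^\alpha\hat\Phi(\xi,t)|\lesssim t^k|\xi|^ke^{-c|\xi|^2t},\qquad|\xi|\ge r_0,\quad t\ge1,\quad|\alpha|\le d.
\]
So $(1-\chi)\hat\Phi$ is exponentially small in $H^d\cap L^1$, and hence negligible.

By \eqref{eq:GP} and Lemma \ref{lem:structure}(2), the second symbol equals
\[
\chi\hat G^\flat-\chi\hat\Gamma+(1-\chi)\hat R_\cA-(1-\chi)\hat\Phi.
\]
The first term is negligible by Proposition \ref{prop:low2} and \eqref{eq:bern}. The second is negligible because $\chi$ is a Schwartz function and $\Gamma$ decays in total variation. The third is the Fourier transform of $\Psi*R_\cA=\Psi*G-\Psi*\Gamma$, so it is negligible by \eqref{eq:full} and the bound on $\Gamma$.
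\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Here $\gamma=0$. Lemma \ref{lem:negl}, Proposition \ref{prop:mult1}, and Proposition \ref{prop:mult2} with $\ell=1$ give
\[
\|G-\Phi-\Gamma\|_{L^1}\lesssim t^{-\frac N2},\qquad\|G-\Phi-\Gamma\|_{L^\infty}\lesssim t^{-\frac d2-\frac N2}.
\]
Hence $\|G-\Phi-\Gamma\|_{L^\ell}\lesssim t^{-\frac d2(1-\frac1\ell)-\frac N2}$ for $1\le\ell\le\infty$. Young's inequality with $1-\frac1\ell=\frac1q-\frac1p$ gives \eqref{eq:main}.

Lemma \ref{lem:negl}, Proposition \ref{prop:mult1} and \eqref{eq:low1} give $\|\Phi\|_{L^1}\lesssim1$ and $\|\Phi\|_{L^\infty}\lesssim t^{-d/2}$. The bound on $U$ follows in the same way. The bound on $V$ follows from $\|\Gamma(t)\|_{\TV}\lesssim e^{-\delta t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iff}]
Assume (iii). Then (ii) follows from Theorem \ref{th:main} with $p=q$ for $t\ge1$, and from Lemma \ref{lem:structure} for $t\le1$. Clearly (ii) implies (i).

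Assume (i), so that $\hat G(\cdot,t)$ is bounded in the space $M_p$ of Fourier multipliers of $L^p$. The $M_p$ norm is dilation invariant and controls the supremum norm. Moreover, a pointwise limit of a bounded sequence in $M_p$ lies in $M_p$ (see \cite{BTW}). We also use Brenner's theorem, in the form proved in \cite{Br2,GR}: {\it if $H_1,\dots,H_d$ are complex matrices and $\exp(-i\sum_j\xi_jH_j)\in M_p$ for some $p\ne2$, then the $H_j$ are simultaneously diagonalizable, with real eigenvalues.}

As $t\to0$, $\hat G(\xi/t,t)=e^{-iA(\xi)-tB}\to e^{-iA(\xi)}$. This gives {\bf A}. The matrices $\hat G(0,t)=e^{-tB}$ are bounded for $t\ge0$, which gives {\bf B}. Finally, $\hat G$ is bounded and $P_\omega(\xi/t)\to P_\omega^{(0)}$ as $t\to\infty$. So Proposition \ref{prop:red} yields
\[
e^{i\omega t}\,\hat G(\xi/t,t)P_\omega^{(0)}\longrightarrow e^{-iC_\omega(\xi)}P_\omega^{(0)}\qquad(t\to\infty).
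\]
Thus $e^{-iC_\omega}\in M_p$, which gives {\bf C}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:weak}]
By Lemma \ref{lem:negl}, it remains to bound the multipliers $\cE_\omega$ from $L^q$ to $L^p$. If $q\le2\le p$, the Hausdorff--Young and H\"older inequalities bound the operator norm by a multiple of $\|\cE_\omega\|_{L^\ell}$, where $\frac1\ell=\frac1q-\frac1p$. If $p=q\in\{1,\infty\}$, the norm is at most $\|\cE_\omega\|_{\cM}$. In these cases Proposition \ref{prop:mult2} gives the stated exponent.

The remaining points $(\frac1q,\frac1p)$ lie in the two triangles given by $q\le p\le2$ and by $2\le q\le p$. The estimate holds at their vertices, and the stated exponent is affine on each triangle. The Riesz--Thorin theorem completes the proof.
\end{proof}

\appendix
\section{Matrix lemmas}
The first lemma is a variant of a classical bound obtained from the Schur form; see \cite{VL}.

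\begin{lemma}\label{lem:schur}
Let $M=iH+W\in M_n(\mathbb C)$, with $H$ Hermitian. Then, for $t\ge0$,
\[
|e^{tM}|\lesssim(1+t|W|)^{n-1}e^{t\,\sa(M)},
\]
with a constant that depends only on $n$.
\end{lemma}
\begin{proof}
After a unitary conjugation, $M=M_1+M_2$, with $M_1$ diagonal and $M_2$ strictly upper triangular. Then $M_2$ is the strictly upper triangular part of $M+M^*=W+W^*$, so $|M_2|\lesssim|W|$. Expand $e^{t(M_1+M_2)}$ by \eqref{eq:dyson}. The terms with $k\ge n$ vanish, and the $k$-th term is at most $e^{t\,\sa(M)}(t|M_2|)^k/k!$.
\end{proof}

\begin{lemma}\label{lem:der}
Let $M(\xi)$ be smooth and $\alpha\ne0$. Then $\partial^\alpha e^{tM(\xi)}$ is a finite linear combination, with universal coefficients, of the integrals
\[
\int_{\Delta_k(t)}e^{s_0M}(\partial^{\alpha_1}M)e^{s_1M}\cdots(\partial^{\alpha_k}M)e^{s_kM}\,ds,
\]
where $\alpha_1,\dots,\alpha_k$ are nonzero multi-indices with sum $\alpha$.
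\end{lemma}
\begin{proof}
Apply \eqref{eq:dyson} with $W=M(\xi+h)-M(\xi)$, and differentiate at $h=0$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $H$ be diagonalizable with real eigenvalues, and let $Q$ be one of its eigenprojections. If $W_\tau\to W$ as $\tau\to+\infty$, then
\[
\sa(QW|_{\ran Q})\le\liminf_{\tau\to+\infty}\sa(-i\tau H+W_\tau).
\]
\end{lemma}
\begin{proof}
Take $H$ diagonal, and let $h$ be the eigenvalue associated with $Q$. In the matrix $z+i\tau(H-h)-W_\tau$, divide each row that belongs to an eigenvalue $h'\ne h$ by $i\tau(h'-h)$. The result converges, locally uniformly in $z$, to a block triangular matrix with diagonal blocks $z-QW|_{\ran Q}$ and $I$. By Hurwitz's theorem applied to the determinants, each eigenvalue of $QW|_{\ran Q}$ is a limit of eigenvalues of $-i\tau(H-h)+W_\tau$. The shift by $i\tau h$ does not change real parts.
\end{proof}

\end{document}
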